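\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SP}{\mathcal{SP}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title{A coupling proof of the superposition principle for deterministic and stochastic nonlinear Fokker-Planck-Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rehmeier's superposition principles, which lift solutions of a linear equation over the space of subprobability measures to solutions of a deterministic or stochastic nonlinear Fokker-Planck-Kolmogorov equation. We take independent samples from the given marginals, perform one Euler step from each, and observe that consecutive steps can be coupled so as to join up with probability close to one. No other superposition principle, no uniqueness theorem for parabolic equations and no martingale representation theorem is used. One argument covers both cases, and the noise coefficient need not be bounded.
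\end{abstract}

\section{Introduction}

This note deals with the nonlinear Fokker-Planck-Kolmogorov equation (FPK-equation)
\begin{equation}\label{NL}\tag{NLFPK}
\partial_t\mu_t=\mathcal{L}^*_{t,\mu_t}\mu_t,\quad t\in[0,T],
\end{equation}
and its stochastic version
\begin{equation}\label{SNL}\tag{SNLFPK}
d\mu_t=\mathcal{L}^*_{t,\mu_t}\mu_t\,dt-\divv\big(\mu_t\,\sigma(t,\mu_t)\,dW_t\big),\quad t\in[0,T].
\end{equation}
The unknown is a curve in the space $\SP$ of subprobability measures on $\R^d$, $W$ is a finite-dimensional Wiener process, and
$$\mathcal{L}_{t,\mu}\varphi(x)=a(t,\mu,x):D^2\varphi(x)+b(t,\mu,x)\cdot\nabla\varphi(x).$$
The coefficients $a,b,\sigma$ are only assumed to be Borel. By It\^o's formula, the laws $\Gamma_t$ of a suitably integrable solution to \eqref{SNL} satisfy a linear second-order equation over $\SP$,
\begin{equation}\label{FPK}\tag{$\SP$-FPK}
\partial_t\Gamma_t=(\mathbf{L}^{(2)}_t)^*\Gamma_t .
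\end{equation}
For $\sigma=0$ this is the continuity equation
\begin{equation}\label{CE}\tag{$\SP$-CE}
\partial_t\Gamma_t=\mathbf{L}_t^*\Gamma_t
\end{equation}
of Ren, R\"ockner and Wang \cite{RRW}. Rehmeier \cite[Theorems 3.7 and 4.8]{Reh} proved the converse: every solution to \eqref{CE}, and for bounded $\sigma$ every solution to \eqref{FPK}, is the curve of marginals of a random solution to the corresponding nonlinear equation. We reprove these results as Theorems \ref{thm det} and \ref{thm stoch}, without the boundedness of $\sigma$.

\medskip
We first recall the existing proofs. On $\R^d$, the superposition principle is due to Ambrosio \cite{Amb} for continuity equations and to Figalli \cite{Fig} and Trevisan \cite{Tre} for FPK-equations; see also \cite{BRS}. One approximates by equations with regular coefficients, represents their solutions by means of well-posedness theory, and passes to the limit. For diffusions with integrable coefficients, the limit requires a delicate estimate on the modulus of continuity of solutions to martingale problems \cite[Appendix A]{Tre}. A second approximation leads from $\R^d$ to $\R^\infty$ \cite{AT,TrePhD,Qiao}. The proof in \cite{Reh} applies these results in coordinates on $\SP$. In the stochastic case it then moves to $\ell^2$, computes covariations, and obtains $W$ from a representation theorem of Ondrej\'at. The related theorems of Lacker, Shkolnikov and Zhang \cite{LSZ} (under $L^p$-integrability, $p>1$) and of Pinzi \cite{Pin} (for $\sigma=0$, under a weighted integrability condition which we do not treat) are also deduced from the principle on $\R^\infty$. Another approach, in the setting of c\`adl\`ag martingale problems, goes back to Echeverr\'ia; see \cite[Theorem 4.9.17]{EK} and \cite{KS}.

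Our proof replaces this chain by a single construction. Divide $[0,T]$ into intervals of length $h$. In each interval, sample a time $t$ uniformly and a state from $\Gamma_t$. Keep finitely many coordinates of the state, blur them slightly, and make one Euler step with the coefficients frozen at the sample. The linear equation says that the end of one step and the start of the next have nearly the same law. In fact the total variation errors, \emph{summed over all steps}, tend to zero with $h$, simply because translations are continuous in $L^1$ (Lemma \ref{lem euler}). Under maximal couplings, the steps therefore form one continuous path with high probability. The Wiener process is present from the start. Moreover, the samples have exactly the prescribed time-averaged law, which makes the passage to the limit easy for measurable coefficients.

Several ingredients are borrowed. The coordinates on $\SP$, the use of its compactness and the cut-off argument for the mass are from \cite{Reh}; see also \cite{LSZ}. Mollifying the marginals, and approximating the coefficients in $L^1$ of the marginals, are standard in \cite{Amb,AT,Fig,Tre}. Brunick and Shreve \cite{BS} concatenate pieces of a given It\^o process through conditional laws at grid times, and Euler schemes for measures are lifted to path space in \cite{CSS}. Maximal couplings are classical, as is Skorokhod's identification of limits of stochastic integrals by Riemann sums \cite{Sko}. What appears to be new is the estimate of Lemma \ref{lem euler} and its use in Lemma \ref{lem glue}, which builds the process directly from the marginals.

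\medskip
Section 2 fixes notation and lists the textbook facts we use. Section 3 contains the proof in the stochastic case. In Section 4 we read off the deterministic case by setting $\sigma=0$.

\section{Notation and Preliminaries}

\subsection*{Notation}
We write $\mu(\varphi)=\int\varphi\,d\mu$, $A:A'=\sum_{i,j}A_{ij}A'_{ij}$, and $|\cdot|$ for Euclidean norms of vectors and matrices. The norm of $L^1(\R^n,dx)$ is $\|\cdot\|_1$. For $\varphi\in C^2_c(\R^d)$ we put $[\varphi]=\|\nabla\varphi\|_\infty+\|D^2\varphi\|_\infty$. For a Polish space $E$, $\mathcal{P}(E)$ is the space of Borel probability measures with the weak topology, and $C_TE$ is the space of continuous paths $[0,T]\to E$, with evaluation maps $e_t$. The modulus of continuity of a real path $x$ is $w_\delta(x)=\sup_{|t-s|\le\delta}|x_t-x_s|$. The space $\R^\infty$ carries the product topology. A filtered probability space is \emph{complete} if $\mathcal{F}_0$ contains all subsets of null sets. We use the symbols $\PP$ and $\E$ on every probability space.

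\subsection*{Basic properties of spaces of measures}
With the vague topology, $\SP$ is compact and metrizable. The set $\mathcal{P}=\mathcal{P}(\R^d)$ is a Borel subset, on which the vague and weak topologies agree. Fix a sequence $(g_i)_{i\ge1}$ which is dense in $C^2_c(\R^d)$ for the norm $\|\varphi\|_\infty+[\varphi]$. The map
$$G:\SP\to\R^\infty,\qquad G(\mu)=(\mu(g_i))_{i\ge1},$$
is continuous and injective. Hence it is a homeomorphism onto the compact set $G(\SP)$.

\subsection*{Standard facts}
Besides It\^o's formula and isometry, the Doob and Burkholder-Davis-Gundy inequalities, and the Prokhorov and portmanteau theorems, we use the following (see \cite{Bil,Kal}).
\begin{enumerate}
\item[(F1)] Translations are continuous in $L^1(\R^n)$. For a finite Borel measure $m$ on a metric space and $1\le p<\infty$, bounded Lipschitz functions are dense in $L^p(m)$.
\item[(F2)] Probability densities $q,p$ on $\R^n$ have a coupling whose mass off the diagonal is $\frac12\|q-p\|_1$. (Put $q\wedge p$ on the diagonal and couple the remainders independently.)
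\item[(F3)] Let $\theta$ be a probability measure on a product of two Polish spaces, and let $V$ be distributed as its first marginal. If $\zeta$ is uniform on $[0,1]$ and independent of $V$, then $(V,\Phi(V,\zeta))$ has law $\theta$ for some Borel map $\Phi$.
\item[(F4)] A sequence of continuous real processes $X^n$ is tight in $C_T\R$ if and only if $(X^n_0)$ is tight and $\lim_{\delta\to0}\limsup_n\PP(w_\delta(X^n)>\alpha)=0$ for all $\alpha>0$. The second condition holds if $\E|X^n_t-X^n_s|^4\le C|t-s|^2$ with $C$ independent of $n,s,t$.
\end{enumerate}

\section{Superposition Principle for stochastic nonlinear Fokker-Planck-Kolmogorov Equations}

Let $a,b,\sigma$ be Borel maps on $[0,T]\times\SP\times\R^d$ with values in the symmetric positive semidefinite $d\times d$ matrices, in $\R^d$ and in $\R^{d\times d_1}$, respectively. For $\varphi\in C^2_c(\R^d)$ define the Borel functions
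\begin{gather*}
\Lambda(t,\mu)=\int_{\R^d}\big(|a|+|b|+|\sigma|^2\big)(t,\mu,x)\,d\mu(x)\in[0,\infty],\\
B_\varphi(t,\mu)=\int_{\R^d}\mathcal{L}_{t,\mu}\varphi\,d\mu,\qquad
\Sigma_\varphi(t,\mu)=\int_{\R^d}\nabla\varphi(x)^{\top}\sigma(t,\mu,x)\,d\mu(x),
\end{gather*}
with $B_\varphi=0$ and $\Sigma_\varphi=0$ where $\Lambda=\infty$. Thus $\Sigma_\varphi$ is a row vector in $\R^{d_1}$. Both $B_\varphi$ and $\Sigma_\varphi$ are linear in $\varphi$, and since $\mu(\R^d)\le1$,
\begin{equation}\label{coef}
|B_\varphi|\le[\varphi]\Lambda,\qquad|\Sigma_\varphi|^2\le[\varphi]^2\Lambda .
\end{equation}
We abbreviate $B_i=B_{g_i}$ and $\Sigma_i=\Sigma_{g_i}$. The following notions of solution are those of \cite{Reh}.

\begin{dfn}\label{def SNL}
A \emph{subprobability solution to} \eqref{SNL} consists of a complete filtered probability space, a $d_1$-dimensional $\mathcal{F}_t$-Wiener process $W$, and an adapted, vaguely continuous $\SP$-valued process $\mu$ such that $\int_0^T\Lambda(t,\mu_t)\,dt<\infty$ a.s.\ and, for every $\varphi\in C^2_c(\R^d)$, a.s.
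\begin{equation}\label{weak}
\mu_t(\varphi)-\mu_0(\varphi)=\int_0^tB_\varphi(s,\mu_s)\,ds+\int_0^t\Sigma_\varphi(s,\mu_s)\,dW_s,\quad t\in[0,T].
\end{equation}
It is a \emph{probability solution} if the paths of $\mu$ are a.s.\ $\mathcal{P}$-valued, and hence weakly continuous.
\end{dfn}

The operator $\mathbf{L}^{(2)}_t$ acts on the functions $F(\mu)=f(\mu(g_1),\dots,\mu(g_n))$, $n\ge1$, $f\in C^2_b(\R^n)$, by
$$\mathbf{L}^{(2)}_tF(\mu)=\sum_{i\le n}\partial_if\;B_i(t,\mu)+\frac12\sum_{i,j\le n}\partial^2_{ij}f\;\Sigma_i(t,\mu)\cdot\Sigma_j(t,\mu),$$
where the derivatives of $f$ are evaluated at $(\mu(g_1),\dots,\mu(g_n))$. Rescaling the $g_i$, as in \cite[Section 4]{Reh}, changes neither this class of functions nor the operator.

\begin{dfn}\label{def FPK}
A weakly continuous curve $(\Gamma_t)_{t\le T}$ in $\mathcal{P}(\SP)$ is a \emph{solution to} \eqref{FPK} if $\int_0^T\Gamma_t(\Lambda(t,\cdot))\,dt<\infty$ and, for all $F$ as above,
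\begin{equation}\label{lin}
\Gamma_t(F)-\Gamma_0(F)=\int_0^t\Gamma_s(\mathbf{L}^{(2)}_sF)\,ds,\quad t\in[0,T].
\end{equation}
\end{dfn}

\subsubsection*{Coordinates and a maximal inequality}
Fix a solution $(\Gamma_t)_{t\le T}$. We identify $\SP$ with $G(\SP)\subseteq\R^\infty$ and extend $\Lambda,B_\varphi,\Sigma_\varphi$ by zero to
$$S=[0,T]\times\R^\infty .$$
Let $\dist$ be a bounded metric for the topology of $S$. For $y=(t,z)\in S$ put $\pi_ny=(z_1,\dots,z_n)$. Let $m$ be the finite measure $\Gamma_t(dz)\,dt$ on $S$. Then $m(\Lambda)<\infty$, so $B_\varphi\in L^1(m)$ and $\Sigma_\varphi\in L^2(m)$ by \eqref{coef}.

Let $W$ be an $\mathcal{F}_t$-Wiener process and $Y$ a progressively measurable $S$-valued process. For a pair $c=(\beta,\gamma)$ of Borel maps $\beta:S\to\R$, $\gamma:S\to\R^{d_1}$, we write, whenever the integrals exist,
$$I^c_t(Y,W)=\int_0^t\beta(Y_s)\,ds+\int_0^t\gamma(Y_s)\,dW_s,\qquad\|c\|=\|\beta\|_{L^1(m)}+2\|\gamma\|_{L^2(m)}.$$
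We set $c_\varphi=(B_\varphi,\Sigma_\varphi)$ and $c_i=(B_i,\Sigma_i)$. We say that $Y$ has \emph{occupation measure} $m$ if $\E\int_0^Tu(Y_t)\,dt=m(u)$ for all Borel $u\ge0$. In that case Doob's inequality and It\^o's isometry give, for $\|c\|<\infty$,
\begin{equation}\label{doob}
\E\sup_{t\le T}|I^c_t(Y,W)|\le\|c\|.
\end{equation}

\subsection{Main Result: Stochastic case}

\begin{theorem}\label{thm stoch}
Let $(\Gamma_t)_{t\le T}$ be a solution to \eqref{FPK}. Then there is a subprobability solution $(\mu,W)$ to \eqref{SNL} with
$$\PP\circ\mu_t^{-1}=\Gamma_t,\quad t\in[0,T].$$
If $\Gamma_0(\mathcal{P})=1$, it is a probability solution.
\end{theorem}

The proof has three steps: we compare consecutive Euler steps, join them, and pass to the limit.

\medskip\noindent
\textbf{Step 1: Consecutive Euler steps match in total variation.}
Fix $n\ge1$ and a probability density $\kappa\in C^\infty_c(\R^n)$. In Steps 1 and 2, $B$ is the vector $(B_1,\dots,B_n)$ and $\Sigma$ is the matrix with rows $\Sigma_1,\dots,\Sigma_n$. For $N\ge2$ let $h=T/N$, $t_k=kh$ and $J_k=[t_k,t_{k+1})$ for $0\le k<N$, with $T$ added to the last interval. Let $m_k$ be the restriction of $m/h$ to $J_k\times\R^\infty$; it is a probability measure. With $\kappa_y=\kappa(\cdot-\pi_ny)$ and a $d_1$-dimensional Wiener process $W$, define the probability densities
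$$p_k=\int_S\kappa_y\,m_k(dy),\qquad q_k=\int_S\E\,\kappa_y\big(\cdot-hB(y)-\Sigma(y)W_h\big)\,m_k(dy).$$
They describe the start and the end of the $k$-th Euler step.

\begin{lem}\label{lem euler}
For fixed $n$ and $\kappa$, we have $\sum_{k=0}^{N-2}\|q_k-p_{k+1}\|_1\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Put
$$\psi_y=-B(y)\cdot\nabla\kappa_y+\tfrac12\Sigma(y)\Sigma(y)^{\top}:D^2\kappa_y,\qquad v_t=\int\psi_{(t,z)}\,\Gamma_t(dz).$$
Both $\|\psi_y\|_1$ and $\|\psi_y\|_\infty$ are at most $C_\kappa(|B(y)|+|\Sigma(y)|^2)$, which is $m$-integrable. This justifies the uses of Fubini's theorem below and shows that $v\in L^1([0,T]\times\R^n)$.

Let $\rho_t=\int\kappa_{(t,z)}\,\Gamma_t(dz)$, so that $p_k=\frac1h\int_{J_k}\rho_t\,dt$. Equation \eqref{lin} with $f=\kappa(x-\cdot)$, $x\in\R^n$, gives $\rho_{t+h}-\rho_t=\int_0^hv_{t+r}\,dr$. Hence
$$p_{k+1}-p_k=\frac1h\int_0^h\int_{J_k}v_{t+r}\,dt\,dr .$$
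On the other hand, It\^o's formula for $r\mapsto\kappa_y(x-rB(y)-\Sigma(y)W_r)$, with $x$ and $y$ fixed, gives
$$q_k-p_k=\frac1h\int_0^h\int_{J_k\times\R^\infty}\E\,\psi_y\big(\cdot-rB(y)-\Sigma(y)W_r\big)\,m(dy)\,dr .$$
At $r=0$ the two inner integrals coincide, since $\int_{J_k}v_t\,dt=\int_{J_k\times\R^\infty}\psi_y\,m(dy)$. Comparing each with this common value and summing over $k$, we bound $\sum_{k=0}^{N-2}\|q_k-p_{k+1}\|_1$ by the supremum over $r\in[0,h]$ of
$$\int_0^{T-r}\|v_{t+r}-v_t\|_1\,dt+\int_S\E\,\big\|\psi_y\big(\cdot-rB(y)-\Sigma(y)W_r\big)-\psi_y\big\|_1\,m(dy).$$
This expression does not depend on $N$, and it tends to zero as $r\to0$ by continuity of translations in $L^1$. For the second term we also use dominated convergence, with majorant $2\|\psi_y\|_1$.
\end{proof}

\noindent
\textbf{Step 2: Joining the Euler steps.}

\begin{lem}\label{lem glue}
For each $n\ge1$ there are $N\ge n$ and a filtered probability space carrying an $\mathcal{F}_t$-Wiener process $W^n$, an adapted $S$-valued process $Y^n$ and a continuous adapted $\R^n$-valued process $X^n$ such that:
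\begin{enumerate}
\item[(i)] on each $J_k$, the process $Y^n$ is constant in time and has law $m_k$; in particular, its occupation measure is $\sum_khm_k=m$;
\item[(ii)] $X^{n,i}_t=X^{n,i}_0+I^{c_i}_t(Y^n,W^n)$ for $i\le n$ and $t\in[0,T]$;
\item[(iii)] with probability at least $1-1/n$, we have $|X^n_{t_k}-\pi_nY^n_{t_k}|\le1/n$ for all $k<N$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\kappa$ supported in the ball of radius $1/n$ about the origin. Choose $N\ge n$ so that the sum in Lemma \ref{lem euler} is at most $1/n$. We drop the superscript $n$. Take a Wiener process $W$ and, independent of it, a sequence of independent uniform random variables. Let $\mathcal{F}_t$ be the completed $\sigma$-algebra generated by $(W_s)_{s\le t}$ and all the uniform variables.

We construct recursively $\mathcal{F}_{t_k}$-measurable pairs $(U_k,Y_{t_k})$ in $\R^n\times S$ with laws
$$\theta_k(du,dy)=\kappa_y(u)\,du\,m_k(dy),\quad 0\le k<N.$$
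For such a pair, $U_k$ has density $p_k$, $Y_{t_k}$ has law $m_k$, and $|U_k-\pi_nY_{t_k}|\le1/n$ a.s. Use the first uniform variable to sample $(U_0,Y_0)$ from $\theta_0$. Given $(U_k,Y_{t_k})$ with $k\le N-2$, set
$$V_k=U_k+hB(Y_{t_k})+\Sigma(Y_{t_k})(W_{t_{k+1}}-W_{t_k}).$$
The Wiener increment is independent of $\mathcal{F}_{t_k}$, so $V_k$ has density $q_k$. By (F2) and (F3), an unused uniform variable yields $U_{k+1}$ with density $p_{k+1}$ and
$$\PP(U_{k+1}\ne V_k)=\tfrac12\|q_k-p_{k+1}\|_1 .$$
By (F3), a further one yields $Y_{t_{k+1}}$ such that $(U_{k+1},Y_{t_{k+1}})$ has law $\theta_{k+1}$. This pair is $\mathcal{F}_{t_{k+1}}$-measurable, which completes the recursion.

Put $Y_t=Y_{t_k}$ for $t\in J_k$, and define $X$ by (ii) with $X_0=U_0$. Then $X_{t_{k+1}}-X_{t_k}=V_k-U_k$. With probability at least $1-1/n$ we have $U_{k+1}=V_k$ for all $k\le N-2$, and on this event $X_{t_k}=U_k$ for all $k<N$. This proves (iii).
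\end{proof}

\noindent
\textbf{Step 3: Passing to the limit.}
We regard $X^n$ as $\R^\infty$-valued by appending zeros. For an $\R^\infty$-valued process $X$ we write $\hat X_t=(t,X_t)\in S$.

\begin{lem}\label{lem tight}
The sequence $(X^n,W^n)$ is tight in $C_T(\R^\infty\times\R^{d_1})$. For each $t\in[0,T]$, we have $\dist(Y^n_t,\hat X^n_t)\to0$ in probability, and the law of $X^n_t$ converges weakly to $\Gamma_t$.
\end{lem}

\begin{proof}
By (i), the law of $Y^n_t$ is an average of measures $\delta_s\otimes\Gamma_s$ with $|s-t|\le T/n$. It converges to $\delta_t\otimes\Gamma_t$ by weak continuity. In particular, by (iii), $(X^{n,i}_0)_n$ is tight for each $i$.

Fix $i$ and $\varepsilon>0$. By (F1) there is a pair $c$ of bounded Lipschitz maps with $\|c-c_i\|\le\varepsilon$. By (ii) and \eqref{doob},
\begin{equation}\label{approx}
\E\sup_{t\le T}\big|X^{n,i}_t-X^{n,i}_0-I^c_t(Y^n,W^n)\big|\le\varepsilon,\quad n\ge i.
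\end{equation}
As $c$ is bounded, the Burkholder-Davis-Gundy inequality shows that the processes $I^c(Y^n,W^n)$ satisfy the moment bound in (F4). Together with \eqref{approx} and Markov's inequality, this gives
$$\lim_{\delta\to0}\limsup_{n\to\infty}\PP\big(w_\delta(X^{n,i})>3\alpha\big)\le\varepsilon/\alpha,\quad\alpha>0.$$
Since $\varepsilon$ is arbitrary, each coordinate sequence $(X^{n,i})_n$ is tight. Tightness in the countable product follows.

Finally, the time coordinates of $Y^n_t$ and $\hat X^n_t$ differ by at most $T/n$. For $n\ge i$, on the event in (iii), their $i$-th space coordinates differ by at most $1/n+w_{T/n}(X^{n,i})$, which tends to zero in probability. This proves the remaining two assertions.
\end{proof}

Pass to a subsequence along which $(X^n,W^n)$ converges in law. Realize the limit $(X,W)$ on path space, with its completed natural filtration $(\mathcal{F}_t)$.

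\begin{prop}\label{prop limit}
The process $W$ is an $\mathcal{F}_t$-Wiener process, $X_t$ has law $\Gamma_t$ for every $t\in[0,T]$, and a.s.
$$X^i_t=X^i_0+I^{c_i}_t(\hat X,W),\quad i\ge1,\ t\in[0,T].$$
\end{prop}

\begin{proof}
For $s<t$, the increment $W^n_t-W^n_s$ is independent of the path of $(X^n,W^n)$ on $[0,s]$. Independence is preserved under convergence in law, so $W$ is an $\mathcal{F}_t$-Wiener process. By Lemma \ref{lem tight}, $X_t$ has law $\Gamma_t$. Thus $\hat X$ has occupation measure $m$.

Fix $i$, $t$ and $\varepsilon>0$, and take $c$ as in \eqref{approx}. Since $c$ is Lipschitz, It\^o's isometry gives a constant $K=K(c,T)$ such that, for progressively measurable $Y,Y'$ on any of our spaces,
\begin{equation}\label{lip}
\E\big|I^c_t(Y,W)-I^c_t(Y',W)\big|\le K\Delta(Y,Y'),\qquad\Delta(Y,Y')^2:=\E\int_0^T\dist(Y_s,Y'_s)^2\,ds .
\end{equation}
For $\delta>0$ let $\hat X^\delta_s=\hat X_{\delta\lfloor s/\delta\rfloor}$, and define $\hat X^{n,\delta}$ likewise. By \eqref{approx} and \eqref{lip},
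$$\E\big|X^{n,i}_t-X^{n,i}_0-I^c_t(\hat X^{n,\delta},W^n)\big|\le\varepsilon+K\Delta(Y^n,\hat X^n)+K\Delta(\hat X^n,\hat X^{n,\delta}).$$
The integrals on the left are finite sums. So the left side is the expectation of a fixed nonnegative continuous function of $(X^n,W^n)$. On the right, $\Delta(Y^n,\hat X^n)\to0$ by Lemma \ref{lem tight} and bounded convergence, while $\Delta(\hat X^n,\hat X^{n,\delta})^2$ is the expectation of a fixed bounded continuous function of $X^n$. The portmanteau theorem yields
$$\E\big|X^i_t-X^i_0-I^c_t(\hat X^\delta,W)\big|\le\varepsilon+K\Delta(\hat X,\hat X^\delta).$$
As $\delta\to0$, $\Delta(\hat X,\hat X^\delta)\to0$ by continuity of paths. By \eqref{lip} we may therefore replace $\hat X^\delta$ by $\hat X$ and bound the left side by $\varepsilon$. By \eqref{doob}, replacing $c$ by $c_i$ costs at most another $\varepsilon$. Hence $\E|X^i_t-X^i_0-I^{c_i}_t(\hat X,W)|\le2\varepsilon$ for every $\varepsilon>0$. Continuity in $t$ completes the proof.
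\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stoch}]
Almost surely $X_t\in G(\SP)$ for all rational $t$. Since $G(\SP)$ is closed and $X$ is continuous, this then holds for all $t$. After discarding a null set, $\mu_t=G^{-1}(X_t)$ is an adapted, vaguely continuous process with marginals $\Gamma_t$, and $\E\int_0^T\Lambda(t,\mu_t)\,dt=m(\Lambda)<\infty$.

Proposition \ref{prop limit} is \eqref{weak} for $\varphi=g_i$. By \eqref{coef} and \eqref{doob}, for all $\varphi\in C^2_c(\R^d)$,
\begin{equation}\label{last}
\E\sup_{t\le T}|I^{c_\varphi}_t(\hat X,W)|\le C[\varphi],\qquad C=m(\Lambda)+2m(\Lambda)^{1/2}.
\end{equation}
By linearity in $\varphi$, the expected supremum over $t$ of the difference of the two sides of \eqref{weak} is thus at most $2\|\varphi-g_i\|_\infty+C[\varphi-g_i]$ for every $i$. It vanishes by density, so $(\mu,W)$ is a subprobability solution.

Take $\chi\in C^2_c(\R^d)$ with $\chi(0)=1$ and put $\chi_l=\chi(\cdot/l)$. Then $[\chi_l]\to0$, and $\nu(\chi_l)\to\nu(\R^d)$ for all $\nu\in\SP$. Therefore
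$$\sup_{t\le T}|\mu_t(\R^d)-\mu_0(\R^d)|\le\liminf_{l\to\infty}\sup_{t\le T}|\mu_t(\chi_l)-\mu_0(\chi_l)|.$$
The right side has expectation zero by \eqref{weak}, \eqref{last} and Fatou's lemma. So the mass is a.s.\ constant in time, which gives the last assertion.
\end{proof}

\begin{rem}
Steps 1--3 use only that $(\Gamma_t)$ is a weakly continuous curve in $\mathcal{P}(\R^\infty)$ satisfying \eqref{lin} in coordinates, with $B_i\in L^1(m)$ and $\Sigma_i\in L^2(m)$. They therefore also prove the superposition principle on $\R^\infty$ for finite-dimensional noise. This includes the first-order case of \cite[Theorem 7.1]{AT}. It also includes the principle on $\R^d$ of \cite[Theorem 2.5]{Tre}: let all but $d$ coordinates vanish, and take for $\Sigma$ the square root of the diffusion matrix.
\end{rem}

\section{Superposition Principle for deterministic nonlinear Fokker-Planck-Kolmogorov Equations}

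Now let $\sigma=0$. Then $\Sigma_\varphi=0$, and $\mathbf{L}^{(2)}_t$ reduces to the first-order operator $\mathbf{L}_tF=\sum_{i\le n}\partial_if\,B_i(t,\cdot)$.

\begin{dfn}
A \emph{solution to} \eqref{CE} is a curve as in Definition \ref{def FPK} with $\sigma=0$. A curve $(\mu_t)_{t\le T}\in C_T\SP$ is a \emph{subprobability solution to} \eqref{NL} if $\int_0^T\Lambda(t,\mu_t)\,dt<\infty$ and
\begin{equation}\label{weakdet}
\mu_t(\varphi)-\mu_0(\varphi)=\int_0^tB_\varphi(s,\mu_s)\,ds,\quad\varphi\in C^2_c(\R^d),\ t\in[0,T].
\end{equation}
It is a \emph{probability solution} if it is $\mathcal{P}$-valued, and hence weakly continuous.
\end{dfn}

\subsection{Main Result: Deterministic case}

\begin{theorem}\label{thm det}
Let $(\Gamma_t)_{t\le T}$ be a solution to \eqref{CE}. Then there is a measure $\eta\in\mathcal{P}(C_T\SP)$, concentrated on subprobability solutions to \eqref{NL}, with
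$$\eta\circ e_t^{-1}=\Gamma_t,\quad t\in[0,T].$$
If $\Gamma_0(\mathcal{P})=1$, then $\eta$ is concentrated on probability solutions.
\end{theorem}

\begin{proof}
Let $\eta$ be the law of the process $\mu$ given by Theorem \ref{thm stoch} with $\sigma=0$. It has marginals $\Gamma_t$. It gives full mass to the Borel set of curves which satisfy $\int_0^T\Lambda(t,\mu_t)\,dt<\infty$ and \eqref{weakdet} for all $\varphi=g_i$ and all rational $t$. By \eqref{coef}, density of the $g_i$ and continuity in $t$, every such curve is a subprobability solution. Taking $\varphi=\chi_l$ in \eqref{weakdet} and letting $l\to\infty$ shows that its mass is constant. So it is a probability solution whenever $\mu_0\in\mathcal{P}$.
\end{proof}

\begin{rem}
The consequences drawn in \cite[Section 3.2]{Reh}, on the transfer of existence and uniqueness and on coupled nonlinear-linear equations, follow from Theorem \ref{thm det} exactly as shown there.
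\end{rem}

\begin{thebibliography}{99}
\bibitem{Amb} L.~Ambrosio, Transport equation and Cauchy problem for non-smooth vector fields, in: \emph{Calculus of Variations and Nonlinear Partial Differential Equations}, Lecture Notes in Math.\ 1927, Springer, 2008, 1--41.
\bibitem{AT} L.~Ambrosio and D.~Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal.\ PDE} 7 (2014), 1179--1234.
\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.
\bibitem{BRS} V.~I.~Bogachev, M.~R\"ockner and S.~V.~Shaposhnikov, On the Ambrosio-Figalli-Trevisan superposition principle for probability solutions to Fokker-Planck-Kolmogorov equations, \emph{J.\ Dynam.\ Differential Equations} 33 (2021), 715--739.
\bibitem{BS} G.~Brunick and S.~Shreve, Mimicking an It\^o process by a solution of a stochastic differential equation, \emph{Ann.\ Appl.\ Probab.} 23 (2013), 1584--1628.
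\bibitem{CSS} G.~Cavagnari, G.~Savar\'e and G.~E.~Sodini, Stochastic Euler schemes and dissipative evolutions in the space of probability measures, arXiv:2505.20801.
\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{Fig} A.~Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, \emph{J.\ Funct.\ Anal.} 254 (2008), 109--153.
\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{KS} T.~G.~Kurtz and R.~H.~Stockbridge, Existence of Markov controls and characterization of optimal Markov controls, \emph{SIAM J.\ Control Optim.} 36 (1998), 609--653.
\bibitem{LSZ} D.~Lacker, M.~Shkolnikov and J.~Zhang, Superposition and mimicking theorems for conditional McKean-Vlasov equations, arXiv:2004.00099.
\bibitem{Pin} A.~Pinzi, First order equation on random measures as superposition of weak solutions to the McKean-Vlasov equation, arXiv:2510.07542.
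\bibitem{Qiao} H.~Qiao, Superposition principles for the Zakai equations and the Fokker-Planck equations on measure spaces, arXiv:2007.02079.
\bibitem{Reh} M.~Rehmeier, Linearization and a superposition principle for deterministic and stochastic nonlinear Fokker-Planck-Kolmogorov equations, arXiv:2012.13530.
\bibitem{RRW} P.~Ren, M.~R\"ockner and F.-Y.~Wang, Linearization of nonlinear Fokker-Planck equations and applications, \emph{J.\ Differential Equations} 322 (2022), 1--37.
\bibitem{Sko} A.~V.~Skorokhod, \emph{Studies in the Theory of Random Processes}, Addison-Wesley, 1965.
\bibitem{TrePhD} D.~Trevisan, \emph{Well-posedness of Diffusion Processes in Metric Measure Spaces}, PhD thesis, Scuola Normale Superiore, Pisa, 2014.
\bibitem{Tre} D.~Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron.\ J.\ Probab.} 21 (2016), no.~22, 1--41.
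\end{thebibliography}

\end{document}
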